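\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\g{\mathfrak g}
\def\n{\mathfrak n}
\def\ii{{\boldsymbol i}}
\def\al{\alpha}
\def\bt{\beta}
\def\ga{\gamma}
\def\ka{\kappa}
\def\eps{\varepsilon}
\def\si{\sigma}
\def\tpi{2\pi\sqrt{-1}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Solutions of dynamical equations for quiver Yangians]
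{$q$-Hypergeometric solutions of dynamical equations for quiver Yangians,
Pieri rules, and Gamma theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Yangian, dynamical connection, shuffle algebra, Mellin--Barnes integral}
\subjclass[2020]{17B37, 33C70, 82B23}

\begin{abstract}
We solve the dynamical differential equations by Mellin--Barnes integrals for
the Yangian attached to any matrix of rational structure functions equal to $1$
at infinity, and for any simple module with rational highest weight. This covers
all symmetrizable Kac--Moody types. For a simple Lie algebra the equations are
those of the trigonometric Casimir connection. No parameter has to be generic.
The integrals span the space of solutions when the step $\ka$ lies outside a
discrete set, and on that set every solution is a linear combination of their
derivatives in $\ka$. For all parameters, the dynamical connection is isomorphic
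to the Gauss--Manin connection on the discrete cohomology of the master function.
We also obtain Pieri rules, a determinant formula, and a Gamma theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

In \cite{TV3}, V.~Tarasov and A.~Varchenko study the dynamical differential
equations with values in $(\C^N)^{\otimes n}$. These are the equivariant quantum
differential equations of the cotangent bundles of partial flag varieties. Their
main result \cite[Theorems 8.4, 8.5]{TV3} is that the $q$-hypergeometric
solutions of the rational qKZ equations satisfy the dynamical equations too, and
give a basis of solutions if the parameters avoid certain hyperplanes. Here we
prove such a theorem for Yangians of arbitrary type, arbitrary rational highest
weights, and all values of the parameters.

The dynamical equations for a simple Lie algebra $\g$ were introduced by
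V.~Toledano Laredo \cite{TL} as the trigonometric Casimir connection.
D.~Maulik and A.~Okounkov \cite{MO} found equations of the same shape in the
quantum cohomology of Nakajima varieties; see \cite{COZZ} for the shifted
Yangians of quivers with potential. Integral solutions for $\mathfrak{gl}_2$ with
a Verma factor appear in \cite{TV2}. The most general integral formulas that we
know are due to M.~Aganagic and A.~Okounkov \cite{AO}, see also \cite{O}. They
solve the $K$-theoretic versions of the dynamical and qKZ equations for Nakajima
varieties, that is, for symmetric Cartan data and tensor products of fundamental
modules.

We start with any matrix of rational functions $\zeta_{ij}(x)$ equal to $1$ at
infinity. It defines a Yangian. Among the examples are the Yangians of all
symmetrizable Kac--Moody algebras, their antidominantly shifted versions, and
the affine Yangian of $\mathfrak{gl}_1$. Let $V$ be a simple module with rational
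highest weight, possibly infinite-dimensional. We define the dynamical equations
on $V$ in Section~\ref{s:dyn}. For simple $\g$ they are the equations of
\cite{TL}, by Theorem~\ref{t:cas}. To each vector of $V$ we assign a rational
weight function.

The first main result is that, for every step $\ka\ne0$, the Mellin--Barnes
integrals of the weight functions solve the dynamical equations
(Theorem~\ref{t:sol}) and yield all solutions (Theorem~\ref{t:all}). Outside an
explicit discrete set of steps the integrals span the space of solutions. On that
set every solution is a linear combination of their derivatives in $\ka$, and an
example shows that the derivatives are needed.

The second main result is an algebraic form of the first. The discrete cohomology
of the master function is free, the weight functions give its basis, and its
Gauss--Manin connection is the dynamical connection (Theorem~\ref{t:GM}). This
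holds with no restriction on the parameters, and at $\ka=0$ it gives Pieri rules.
We also compute the leading terms of the integrals (Theorem~\ref{t:gamma}). For
tensor products the same integrals solve the qKZ equations (Theorem~\ref{t:qkz}).

As in \cite{TV3}, the equations are derived from two key formulas for the weight
functions, combined into a discrete differential. Our proof of these formulas is
different. We expand a weight function in fractions labelled by connected graphs,
and both formulas follow by looking at the bridges of the graphs. Several
ingredients come from earlier work. The shuffle algebra is that of Feigin and
Odesskii \cite{FO}. Simple modules over quantum loop algebras were described by
shuffle algebras and iterated residues by A.~Negu\c t \cite{N}, and Lie algebras
were cut out of shuffle algebras by conditions at infinity in \cite{JN}.
Connected fractions and their residues are a special case of \cite{BV}; they play
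the role of the logarithmic forms of \cite{SV,FMTV}. The second key formula is
analogous to the recursion for the factor $\cR^-$ of the $R$-matrix in
\cite{GTW}. Discrete cohomology was studied for $\mathfrak{sl}_2$ in \cite{TV1},
and its defining relations resemble those of the twisted traces in
\cite{KMP,DKK}.

Two things are not done here. We treat simple modules and their tensor products,
but not arbitrary modules in category $\cO$. Also, outside finite type our
Hamiltonians are built from a Lie algebra defined inside the shuffle algebra,
and we do not prove that they coincide with the geometric operators of
\cite{MO,COZZ}.

The plan is the following. Section~\ref{s:dyn} sets up the equations.
Section~\ref{s:wf} contains the weight functions and the key formulas, and
Section~\ref{s:cas} the proof of Theorem~\ref{t:cas}. The master function appears
in Section~\ref{s:mf}, and the integrals in Section~\ref{s:int}. In
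Section~\ref{s:GM} we compute the discrete cohomology, and in
Section~\ref{s:qkz} we turn to tensor products.

\section{Dynamical equations}\label{s:dyn}

\subsection{Notations}
Let $I$ be a finite set of colors, and let $Q_+=\Z_{\ge0}^I$, with basis $\al_i$.
For $\ga\in Q_+$ put $|\ga|=\sum\ga_i$ and $q^\ga=\prod q_i^{\ga_i}$. We write
$\ga\le\bt$ if $\bt-\ga\in Q_+$. Fix rational functions $\zeta_{ij}(x)$,
$i,j\in I$, with $\zeta_{ij}(\infty)=1$, and set
\[
g_{ij}(x)=\zeta_{ij}(x)/\zeta_{ji}(-x).
\]
Fix nonzero rational functions $\psi_i(x)$, $i\in I$, such that
$\eps_i=\psi_i(\infty)$ is $0$ or $1$. Put $\eps^\ga=\prod\eps_i^{\ga_i}$, where
$0^0=1$.

\subsection{Yangian}
Let $Y$ be the algebra generated by $e_{i,r},f_{i,r},\xi_{i,r}$, $i\in I$,
$r\ge0$, with the following relations. Put
$\xi_i(u)=\eps_i+\sum\xi_{i,r}u^{-r-1}$, and for a polynomial $P=\sum P_rt^r$ put
$e_i[P]=\sum P_re_{i,r}$ and $f_i[P]=\sum P_rf_{i,r}$. Then
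\begin{gather*}
[\xi_{i,r},\xi_{j,s}]=0,\qquad [e_{i,r},f_{j,s}]=\delta_{ij}\,\xi_{i,r+s},\\
\xi_i(u)f_j[P]=f_j[P(t)g_{ji}(t-u)]\,\xi_i(u),\qquad
\xi_i(u)e_j[P]=e_j[P(t)g_{ij}(u-t)]\,\xi_i(u),
\end{gather*}
where everything is expanded at $u=\infty$. Give $f_{i,r}$, $e_{i,r}$,
$\xi_{i,r}$ the degrees $\al_i$, $-\al_i$, $0$.

Let $V=V(\psi)=\bigoplus_{\bt\in Q_+}V_\bt$ be the graded $Y$-module generated by
a nonzero vector $v\in V_0$ with $\xi_i(u)v=\psi_i(u)v$, in which no nonzero
vector of nonzero degree is killed by all $e_{i,r}$. It is unique, since the
relations determine the numbers $e\cdots e\,f\cdots f\,v\in V_0=\C v$. Define
operators $T_i$ on $V$ by
\[
T_iv=0,\qquad [T_i,f_{j,r}]=\delta_{ij}f_{j,r+1}.
\]
Theorem~\ref{t:W} will show that $V$ and the $T_i$ exist, and that
$\dim V_\bt<\infty$.

\begin{example}
For a symmetrizable Kac--Moody algebra $\g$ and $\hbar\ne0$, take
\begin{equation}\label{km}
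\zeta_{ij}(x)=1+\frac{\hbar\,(\al_i,\al_j)}{2x},\qquad \eps_i=1.
\end{equation}
The elements $e_{i,r}=\hbar x^+_{i,r}$, $f_{i,r}=x^-_{i,r}$ and the series
$\xi_i(u)$ of Drinfeld's Yangian $Y_\hbar(\g)$ satisfy the above relations, see
\cite{GT}. So a simple highest weight $Y_\hbar(\g)$-module with rational highest
weight $\psi$ is $V(\psi)$. For the same reason we need not impose the further
relations of the quiver Yangians \cite{LY}. Allowing $\eps_i=0$ gives modules
over antidominantly shifted Yangians.
\end{example}

\subsection{Shuffle algebra}
Let $K$ be a finite set whose elements $a$ have colors $i_a\in I$, and put
$\wt K=\sum\al_{i_a}$. Take variables $t_a$, $a\in K$, and put $t_0=0$ for an
extra index $0$. For $B\subset K$ let $\bar B=K\setminus B$, and let $t+s1_B$ be
the result of adding $s$ to the variables $t_B=(t_a)_{a\in B}$. Write
\[
\zeta(t_B,t_C)=\prod_{b\in B,\,c\in C}\zeta_{i_bi_c}(t_b-t_c),\qquad
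\psi(t_B)=\prod_{b\in B}\psi_{i_b}(t_b),\qquad
\si_i=\sum_{i_a=i}t_a .
\]

A \emph{fraction} is a finite product of factors $(t_a-t_b-c)^{-1}$ with $a\ne b$
in $K\cup\{0\}$ and $c\in\C$. Its \emph{graph} has the vertex set $K\cup\{0\}$
and an edge $ab$ for each factor. We use three spaces of functions:
\begin{itemize}
\item $\cR_K$ is the algebra generated by the variables and the fractions;
\item $\cD_K$ is the span of the fractions with connected graph;
\item $\cP_K$, for $K\ne\emptyset$, is the span of the fractions whose graph has
exactly two components, $K$ and $\{0\}$.
\end{itemize}
For $\wt K=\bt$, let $\cR_\bt,\cD_\bt,\cP_\bt$ be the subspaces of functions
symmetric in the variables of each color. Elements of $\cP_\bt$ are translation
invariant. By partial fractions, $\zeta_{ij}(t_a-t_b)^{\pm1}-1$ and
$\psi_i(t_a)-\eps_i$ are linear combinations of fractions with at least one edge
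$ab$, respectively $a0$.

For $F\in\cD_K$ and a nonempty $B\subset K$, put
\begin{equation}\label{Delta}
\Delta_BF=\lim_{s\to\infty}s\,F(t+s1_B).
\end{equation}
On a connected fraction this vanishes unless exactly one edge joins $B$ to
$\bar B\cup\{0\}$. Such an edge is a bridge. If its factor is written as
$(t_b-t_a-c)^{-1}$ with $b\in B$, then $\Delta_B$ deletes this factor. Hence
$\Delta_BF\in\cP_B\otimes\cD_{\bar B}$, and we get maps
$\Delta_\ga:\cD_\bt\to\cP_\ga\otimes\cD_{\bt-\ga}$ for $0\ne\ga\le\bt$.

The space $\bigoplus_\bt\cR_\bt$ is an associative algebra under the product
\[
G*A=\sum_{B\subset K,\ \wt B=\ga}G(t_B)\,A(t_{\bar B})\,\zeta(t_B,t_{\bar B}),
\qquad G\in\cR_\ga,\quad A\in\cR_{\bt-\ga}.
\]
Multiplication by $\si_i$ is a derivation. The map $A\mapsto\psi A=\psi(t_K)A$ is
an algebra endomorphism. Let $S$ be the subalgebra generated by the polynomials
in one variable of any color, and put
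\[
S_+=\bigoplus_{\ga\ne0}S_\ga,\qquad \n_\ga=S_\ga\cap\cP_\ga .
\]
The \emph{degree} of a rational function is the degree of its numerator minus
that of its denominator. Elements of $S_\ga$ have a common denominator, and
elements of $\cP_\ga$ have degree $\le0$. So $\dim\n_\ga<\infty$.

Number the variables as $t_1,\dots,t_m$, and let $\ii=(i_1,\dots,i_m)$ be the
sequence of their colors. For a polynomial $P(t)$ and $A\in\cR_K$, set
\begin{equation}\label{rho}
\rho_\ii[P](A)=\frac1{(\tpi)^m}\oint_{|t_1|\gg\dots\gg|t_m|\gg1}
\frac{P(t)\,A(t)\,dt}{\prod_{a<b}\zeta_{i_ai_b}(t_a-t_b)} .
\end{equation}
For a monomial $y=e_{i_m,r_m}\cdots e_{i_1,r_1}$ put
$\rho_y=\rho_\ii[t_1^{r_1}\cdots t_m^{r_m}]$, and extend this linearly in $y$.

\subsection{Dynamical differential equations}
Choose a basis $p_{\ga,k}$ of each $\n_\ga$. Let $f_{\ga,k}$ be a noncommutative
polynomial in the $f_{i,r}$ that goes to $p_{\ga,k}$ under the anti-homomorphism
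sending $f_{i,r}$ to the function $t^r$ of color $i$. The dual root vectors are
given by the next lemma, proved in Section~\ref{s:res}.

\begin{lem}\label{l:dual}
There are linear functionals $\ell_{\ga,k}$ on $\cP_\ga$ and noncommutative
polynomials $e_{\ga,k}$ in the $e_{i,r}$, of degree $-\ga$, such that
$\ell_{\ga,k}(p_{\ga,j})=\delta_{jk}$ and
$\rho_{e_{\ga,k}}=\ell_{\ga,k}\circ\Delta_\ga$ on $\cD_\ga$.
\end{lem}

The polynomials $e_{\ga,k},f_{\ga,k}$ do not depend on $\psi$. Define the
\emph{dynamical Hamiltonians}
\begin{equation}\label{X}
X_i(q)=T_i+\sum_{\ga\ne0}\frac{\ga_i\,q^\ga}{1-\eps^\ga q^\ga}\,C_\ga,
\qquad C_\ga=\sum_kf_{\ga,k}\,e_{\ga,k}.
\end{equation}
On $V_\bt$ only the terms with $\ga\le\bt$ contribute. By Theorem~\ref{t:W}, the
operators $C_\ga$ do not depend on the choices made. For $\ka\in\C^\times$, the
\emph{dynamical equations} for a $V_\bt^*$-valued function $\Psi(q)$ are
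\begin{equation}\label{DE}
\ka\,q_i\frac{\partial\Psi}{\partial q_i}=\Psi\circ X_i(q),\qquad i\in I.
\end{equation}
We consider solutions on the universal cover of the domain $0<|q_i|<1$, $i\in I$.

\begin{thm}\label{t:cas}
Let $\g$ be a simple Lie algebra, with the data \eqref{km}. Choose root vectors
with $(x^+_\al,x^-_\al)=1$. Then $\n_\ga=0$ unless $\ga$ is a positive root, and
$C_\al=\hbar\,x^-_\al x^+_\al$ on $V$ for every positive root $\al$.
\end{thm}

The proof is in Section~\ref{s:cas}. In this case $-T_i$ is, up to a constant,
the degree one Cartan generator attached to the $i$-th fundamental coweight. The
operators $X_i$ are symmetric for the contravariant form, which identifies
$V_\bt^*$ with $V_\bt$. Thus \eqref{DE} is the trigonometric Casimir connection
of \cite{TL}, with $q^\al=e^{-\al}$, up to rescaling and a scalar gauge
transformation.

\begin{example}
In general $\n=\bigoplus\n_\ga$ is larger than the Lie algebra generated by the
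$\n_{\al_i}$. Take one color and $\zeta(x)=(x+a)(x+b)(x+c)/x^3$ with $a+b+c=0$,
which corresponds to the affine Yangian of $\mathfrak{gl}_1$. Then
$t*1-1*t=2abc/(t_1-t_2)^2$ lies in $\n_{2\al}$.
\end{example}

\section{Weight functions}\label{s:wf}

\subsection{Residues of connected fractions}\label{s:res}

\begin{lem}\label{l:res}
If $F\in\cD_K$ is nonzero, then $\rho_\ii[P](F)\ne0$ for some numbering of $K$
and some polynomial $P$.
\end{lem}

\begin{proof}
We use induction on $m=|K|$, the case $m=0$ being trivial. If $F$ had no pole
along any hyperplane $t_a=c$, then $F(t+s1_K)$ would be a polynomial in $s$
tending to zero, so $F=0$. Thus $F$ has such a pole, of order $k$ say. Give this
variable the number $m$. Choose a polynomial $P_m(t_m)$ that vanishes to order
exactly $k-1$ at $c$ and to high order at the other constant poles of $F$ in
$t_m$. Integration over $t_m$ in \eqref{rho} shows that $\rho_\ii[P'P_m](F)$ is a
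nonzero multiple of $\rho_{(i_1,\dots,i_{m-1})}[P'](F')$, where
\[
F'=\bigl[(t_m-c)^kF\bigr]_{t_m=c}\ \prod_{a<m}\zeta_{i_ai_m}(t_a-c)^{-1}\ne0 .
\]
Taking a Laurent coefficient of a fraction at $t_m=c$ merges the vertex $m$ with
$0$, and keeps the graph connected. Hence $F'\in\cD_{K\setminus\{m\}}$, and the
induction applies.
\end{proof}

We will also use this lemma with all $\zeta_{ij}$ replaced by $1$.

\begin{proof}[Proof of Lemma~\ref{l:dual}]
Let $m=|\ga|$. Expanding each factor as $(x-c)^{-1}=\sum c^kx^{-k-1}$, we write
any $F\in\cD_\ga$ as a series of homogeneous components. They are combinations of
connected fractions with all $c=0$, and there are finitely many such fractions of
each degree. So the subspace $\cD'\subset\cD_\ga$ of elements of degree $<-d$ has
finite codimension.

The functionals $\rho_\ii[P]$ with $\deg P\le d-m$ vanish on $\cD'$. Suppose that
$F$ has degree $-d'\ge-d$. Apply Lemma~\ref{l:res} with $\zeta=1$ to its leading
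component. We obtain a monomial $P$ with nonzero residue. Necessarily
$\deg P=d'-m$, so this residue equals $\rho_\ii[P](F)$. Therefore these
functionals span $(\cD_\ga/\cD')^*$.

Take $d$ so large that all nonzero elements of $\n_\ga$ have degree $>-d$. Then
the $\ell_{\ga,k}$ can be chosen to vanish on all elements of degree $\le-d$. The
map $\Delta_\ga$ acts termwise on the homogeneous expansion and raises degrees by
one. So $\ell_{\ga,k}\circ\Delta_\ga$ vanishes on $\cD'$, and hence has the form
$\rho_y$.
\end{proof}

\subsection{Two identities}
Let $\mu(p\otimes F)=p*F$.

\begin{lem}\label{l:key}
For $F\in\cD_\bt$, $p\in\cP_\ga$ and $i\in I$, we have
\[
F*\psi p-\eps^\ga\,p*F\in\cD_{\bt+\ga},\qquad
\si_iF-\sum_{0\ne\nu\le\bt}\nu_i\,\mu(\Delta_\nu F)\in\cD_\bt .
\]
\end{lem}

\begin{proof}
The first function is the sum over $B$ of
\[
p(t_B)\,F(t_{\bar B})\,
\bigl[\psi(t_B)\zeta(t_{\bar B},t_B)-\eps^\ga\zeta(t_B,t_{\bar B})\bigr].
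\]
The constant terms in the bracket cancel. Every other term has an edge from $B$
to $\bar B\cup\{0\}$, so it makes the graph connected.

The second function is
$\si_iF-\sum_B(\wt B)_i\,\zeta(t_B,t_{\bar B})\,\Delta_BF$. By the same argument
we may drop the factor $\zeta$ modulo $\cD_K$. It remains to show, for a
connected fraction $\varphi$, that
\[
\si_i\varphi\equiv\sum_B(\wt B)_i\,\Delta_B\varphi\pmod{\cD_K}.
\]
Choose a spanning tree of its graph, oriented away from $0$. For an edge
$l=(a\to b)$ of the tree, let $B_l$ consist of $b$ and its descendants. Then
$\si_i=\sum_l(\wt B_l)_i\,(t_b-t_a)$. If the factor of $l$ is
$\pm(t_b-t_a-c)^{-1}$, then
\[
(t_b-t_a)\varphi\equiv(t_b-t_a-c)\varphi\pmod{\cD_K},
\]
and the right-hand side is, up to sign, $\varphi$ with the edge $l$ deleted. It
lies in $\cD_K$ if $l$ is not a bridge, and equals $\Delta_{B_l}\varphi$ if $l$
is a bridge. Every bridge belongs to the tree, so we get each nonzero
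$\Delta_B\varphi$ exactly once.
\end{proof}

The first argument also shows that $\n$ is closed under commutators.

\subsection{Key formulas}
Let $\cA=S*\psi S$ be the span of the products $G*\psi G'$ with $G,G'\in S$. Put
$\cF_\bt=\cA_\bt\cap\cD_\bt$. Elements of $\cA_\bt$ have a common denominator, so
$\dim\cF_\bt<\infty$.

\begin{lem}\label{l:exp}
The spaces $S$ and $\cA$ are stable under multiplication by polynomials symmetric
in each color. For $A\in\cA_\bt$ and $\wt B=\ga$, all coefficients of the
expansion of $A(t+s1_B)$ at $s=\infty$ lie in $S_\ga\otimes\cA_{\bt-\ga}$. In
particular, $\Delta_\ga\cF_\bt\subset\n_\ga\otimes\cF_{\bt-\ga}$.
\end{lem}

\begin{proof}
The space $\cA_\bt$ is spanned by the symmetrizations of the functions
\[
P(t)\prod_{a>k}\psi_{i_a}(t_a)\prod_{a<b}\zeta_{i_ai_b}(t_a-t_b),
\]
for all polynomials $P$, all $k$ and all numberings. Those with $k=|\bt|$ span
$S_\bt$. This gives the first claim. After the shift, the factors $\psi$
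belonging to $B$ and the factors $\zeta$ joining $B$ to $\bar B$ expand into
series with polynomial coefficients. The other factors $\psi$ and $\zeta$ do not
change. Grouping the terms of the symmetrization by the set of positions occupied
by $B$, we get the second claim.
\end{proof}

\begin{thm}\label{t:W}
We have $\cA=\cF\oplus S_+*\cA$. The module $V$ and the operators $T_i$ exist,
and the $T_i$ commute. There is a graded linear isomorphism $W:V\to\cF$ with
$W(v)=1$ such that, for $x\in V_\bt$,
\begin{align}
W(f_{\ga,k}x)&=W(x)*\psi p_{\ga,k}-\eps^\ga\,p_{\ga,k}*W(x),\label{key1}\\
\si_iW(x)&=W(T_ix)+\sum_{\ga,k}\ga_i\,p_{\ga,k}*W(e_{\ga,k}x),\label{key2}\\
\Delta_\ga W(x)&=\sum_kp_{\ga,k}\otimes W(e_{\ga,k}x).\label{key3}
\end{align}
Moreover, $yx=\rho_y(W(x))\,v$ for every polynomial $y$ of degree $-\bt$ in the
$e_{i,r}$.
\end{thm}

We call $W(x)$ the \emph{weight function} of $x$. Formulas \eqref{key1} and
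\eqref{key2} are the counterparts of \cite[Theorems 4.3, 4.4]{TV3}. They compute
$W$ recursively, since the $f_{i,0}$ and $T_i$ generate $V$ from $v$.

\begin{proof}
For $A\in\cA$, single out a variable $u$ of color $i$ and put
$A^{i}(u)=A(u,t)/\zeta(u,t)$; this is zero if there is no such variable. By
Lemma~\ref{l:exp}, its expansion at $u=\infty$ has coefficients in $\cA$. Define
operators on $\cA$ by
\[
f_j[P]A=A*\psi_jP,\qquad \xi_i(u)A=\psi_i(u)\prod_ag_{i_ai}(t_a-u)\,A,
\qquad T_iA=\si_iA,
\]
and let $e_i[P]A$ be the coefficient of $u^{-1}$ in $P(u)A^i(u)$. For a
polynomial $P$ of color $j$, the definition of the product gives
\begin{align*}
(A*\psi_jP)^i(u)&=A^i(u)*\psi_jP+\delta_{ij}\,P(u)\,\xi_i(u)A,\\
(P*A)^i(u)&=\bigl(P(t)g_{ji}(t-u)\bigr)*A^i(u)+\delta_{ij}\,P(u)\,A .
\end{align*}
The first formula is the relation between $e$ and $f$. The other relations of
$Y$, and those defining $T_i$, are immediate. The second formula shows that
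$e_i[P]$ preserves $S_+*\cA$, because its last term has no $u^{-1}$. The other
operators clearly preserve this subspace. So $V'=\cA/S_+*\cA$ is a $Y$-module. It
is generated from $1$ by the $f_{i,r}$, and hence by the $f_{i,0}$ and $T_i$.

By Lemmas~\ref{l:key} and~\ref{l:exp}, for $F\in\cF$ and $p\in\n_\ga$ the
functions
\begin{equation}\label{ops}
F*\psi p-\eps^\ga p*F,\qquad \si_iF-\sum_\nu\nu_i\,\mu(\Delta_\nu F)
\end{equation}
lie in $\cF$. Their classes in $V'$ are those of $F*\psi p$ and $\si_iF$. Hence
the image of $\cF$ in $V'$ is stable under $f_{i,0}$ and $T_i$, and equals $V'$.

A polynomial $y$ of degree $-\bt$ in the $e_{i,r}$ acts on $\cA_\bt$ by the
functional $\rho_y$. So $\rho_y$ vanishes on $S_+*\cA$. By Lemma~\ref{l:res}, the
map $\cF\to V'$ is injective, and no nonzero vector of nonzero degree in $V'$ is
killed by all $e_{i,r}$. Thus $V'=V$, and we let $W$ be the inverse of
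$\cF\to V'$.

To prove \eqref{key3}, take $F\in\cF_\bt$ and $B$ of weight $\ga$, and regard
$t_{\bar B}$ as generic constants. Then $F/\zeta(t_B,t_{\bar B})$, as a function
of $t_B$, lies in $\cD_\ga$: the vertices of $\bar B$ are merged with $0$. By
Lemma~\ref{l:dual},
\[
e_{\ga,k}F=\rho_{e_{\ga,k}}\bigl(F/\zeta(t_B,t_{\bar B})\bigr)
=(\ell_{\ga,k}\otimes1)\,\Delta_\ga F .
\]
Since $\Delta_\ga F\in\n_\ga\otimes\cF$, this is \eqref{key3}. Now \eqref{key1}
and \eqref{key2} follow from \eqref{ops}.
\end{proof}

\begin{example}
Let $\g=\mathfrak{sl}_2$, $\hbar=1$, $\psi=1+\lambda/t$, and $f=f_{1,0}$. Then
\[
W(fv)=\frac\lambda t,\qquad W(f^2v)=\frac{2\lambda(\lambda-1)}{t_1t_2},
\]
and \eqref{key2} gives $T_1f^2v=-f^2v$.
\end{example}

\section{Proof of Theorem \ref{t:cas}}\label{s:cas}

Let $Y^-\subset Y_\hbar(\g)$ be the subalgebra generated by the $x^-_{i,r}$,
filtered by $\deg x^-_{i,r}=r$. We use the PBW theorem \cite{L}. It says that
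$Y_\hbar(\g)$ has a triangular decomposition, and that ordered monomials in any
lifts of the elements $x^-_\al z^r\in\g[z]$ to $Y^-$ form a basis of $Y^-$. In
particular $V(\psi)$ is a $Y_\hbar(\g)$-module for every $\psi$ with $\eps_i=1$.

\subsection{The spaces $\n_\ga$}
The assignment $x^-_{i,r}\mapsto t^r$ defines an anti-homomorphism $Y^-\to S$.
Indeed, suppose that $G\in S_\ga$ is the image of a noncommutative polynomial
that vanishes in $Y^-$. Then $\rho_y(\psi G)=0$ for all $y$ and $\psi$. Take
$\psi_i=1+ct^{-N}$ and extract the top power of $c$. We get
$\rho_y(G\prod t_a^{-N})=0$. For large $N$ the function $G\prod t_a^{-N}$ lies in
$\cD_\ga$, so $G=0$ by Lemma~\ref{l:res}.

Let $p_\al$ be the image of $x^-_\al$. It is an iterated commutator of constants,
so $p_\al\in\n_\al$. It is nonzero, since $x^-_\al v\ne0$ for a suitable $\psi$.
Put $\si=\sum\si_i$. Multiplication by $\si$ corresponds to the derivation
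$x^-_{i,r}\mapsto x^-_{i,r+1}$, so $\si^rp_\al$ is the image of a lift of
$|\al|^rx^-_\al z^r$. Therefore $S$ is spanned by the ordered products
\[
M=\si^{r_1}p_{\bt_1}*\dots*\si^{r_k}p_{\bt_k},
\]
where the $\bt_j$ are positive roots.

Let $p=\sum c_MM$ be a nonzero element of $\n_\ga$. Among the products with
$c_M\ne0$, let $d$ be the largest value of $\sum r_j$. Among those attaining $d$,
let $k$ be the largest number of factors. Fix one product attaining both, with
roots $\bt_1,\dots,\bt_k$. Split the variables into blocks $B_j$ of weights
$\bt_j$, shift $t_{B_j}$ by $\lambda s_j$ with distinct $s_j$, and let
$\lambda\to\infty$.

Every term of every $M$ with $c_M\ne0$ is $O(\lambda^d)$. It is $o(\lambda^d)$
unless $\sum r_j=d$ and the variables of each factor lie in a single block. In
that case $M$ has exactly $k$ factors, one in each block. So the coefficient of
$\lambda^d$ in $p$ is
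\[
\prod_jp_{\bt_j}(t_{B_j})\cdot\sum_Mc_M\sum_\pi\prod_j(|\bt_j|s_j)^{r_{\pi(j)}},
\]
where $M$ runs over these products and $\pi$ over the weight preserving
bijections from the blocks to the factors of $M$. Different products give
different monomials in $s$, so this coefficient is nonzero for generic $s$. But
$p\in\cP_\ga$ stays bounded, and tends to zero if $k>1$. Hence $d=0$ and $k=1$.
Thus $\ga$ is a root and $\n_\ga=\C p_\ga$.

\subsection{The raising operators}
We may take $f_{\al,1}=x^-_\al$, and must show that $e_{\al,1}=\hbar x^+_\al$ on
$V$. On $\cD$, the operator $e_{i,0}$ is $\Delta_u$ for a variable $u$ of color
$i$. Define $\Delta'_u:\cP_{B\cup u}\to\cP_B$ by the limit \eqref{Delta}. For
$u\notin B$ we claim that
\begin{equation}\label{comm}
\Delta_u\Delta_B-\Delta_B\Delta_u=-\Delta'_u\,\Delta_{B\cup u}
\qquad\text{on }\cD_K .
\end{equation}
Here the outer operators on the left act on the factor $\cD$. Take a connected
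fraction. Let $n_1,n_2,n_3$ be the numbers of edges between $B$ and $u$, between
$B$ and the remaining vertices, and between $u$ and the remaining vertices. All
three terms of \eqref{comm} vanish unless $(n_1,n_2,n_3)$ is a permutation of
$(0,1,1)$. For $(0,1,1)$ the two terms on the left cancel, and the right-hand
side is zero. For $(1,0,1)$ only the first term on the left survives, and for
$(1,1,0)$ only the second. In both cases it deletes the same two edges as the
right-hand side. The signs agree because the edge between $B$ and $u$ is
approached from opposite ends.

By \eqref{comm} and induction, an iterated commutator of the $e_{i,0}$ of degree
$-\ga$ acts on $\cD$ as $(\ell\otimes1)\Delta_\ga$, where $\ell$ is a functional
on $\cP_\ga$ independent of $\psi$. By \eqref{key3}, we get
$x^+_\al=c_\al e_{\al,1}$ on $V$, with $c_\al$ independent of $\psi$. Choose
$\psi_i=1+\hbar(\lambda,\al_i)/t$ with $(\lambda,\al)\ne0$. Then
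$W(x^-_\al v)=\psi p_\al-p_\al$, and $\Delta_\al$ sends this function to
$\hbar(\lambda,\al)p_\al$. So $e_{\al,1}x^-_\al v=\hbar(\lambda,\al)v$, while
$x^+_\al x^-_\al v=(\lambda,\al)v$. Hence $c_\al=1/\hbar$. \qed

\section{Master function and discrete differentials}\label{s:mf}

We return to arbitrary $\zeta$ and $\psi$. From now on fix $\bt\in Q_+$, and put
$m=|\bt|$.

\subsection{Master function}
Let $R(x)=c\prod_j(x-w_j)/\prod_k(x-y_k)$ be a rational function of degree
$-d\le0$. Set
\[
\Gamma[R](x)=\bigl(c\,(-\ka)^{-d}\bigr)^{x/\ka}\
\frac{\prod_k\Gamma\bigl(1+(y_k-x)/\ka\bigr)}
{\prod_j\Gamma\bigl(1+(w_j-x)/\ka\bigr)} .
\]
If $R(\infty)=1$, the first factor is taken to be $1$. Otherwise we fix a branch,
and let $\ka$ vary on the universal cover of $\C^\times$. We have
\begin{equation}\label{fe}
\Gamma[R](x+\ka)=R(x)\,\Gamma[R](x).
\end{equation}
The poles of $\Gamma[R]$ lie in the sets $y_k+\ka\Z_{>0}$, and its zeros in the
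sets $w_j+\ka\Z_{>0}$.

For a sequence $\ii=(i_1,\dots,i_m)$ of weight $\bt$, define
\[
\Gamma_\ii(t)=\prod_a\Gamma[\psi_{i_a}](t_a)\prod_{a<b}
\Gamma[g_{i_ai_b}^{-1}](t_a-t_b),\qquad
\Phi_\ii(t;q)=\frac{\Gamma_\ii(t)\,\prod_aq_{i_a}^{t_a/\ka}}
{\prod_{a<b}\zeta_{i_ai_b}(t_a-t_b)} .
\]
We call $\Phi_\ii$ the \emph{master function}.

\begin{lem}\label{l:shift}
For every $B\subset\{1,\dots,m\}$, the shift $t\mapsto t+\ka1_B$ transforms
$\Phi_\ii\,\zeta(t_B,t_{\bar B})$ into
$q^{\wt B}\,\psi(t_B)\,\Phi_\ii\,\zeta(t_{\bar B},t_B)$.
\end{lem}

\begin{proof}
The one-variable factors give $q^{\wt B}\psi(t_B)$. For $a<b$ put $i=i_a$,
$j=i_b$, $x=t_a-t_b$, $G=\Gamma[g_{ij}^{-1}]$ and $\Xi=G/\zeta_{ij}$. Only pairs
separated by $B$ matter. If $a\in B$ and $b\notin B$, then \eqref{fe} gives
\[
\Xi(x+\ka)\,\zeta_{ij}(x+\ka)=G(x+\ka)=\Xi(x)\,\zeta_{ji}(-x).
\]
If $b\in B$ and $a\notin B$, then
\[
\Xi(x-\ka)\,\zeta_{ji}(\ka-x)=G(x-\ka)/g_{ij}(x-\ka)=G(x)=\Xi(x)\,\zeta_{ij}(x).
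\qedhere
\]
\end{proof}

\subsection{Discrete differentials}
For $G\in\cR_\ga$ and $A\in\cR_{\bt-\ga}$, put $G^\ka(t)=G(t+\ka1_K)$, where all
variables of $G$ are shifted, and define the \emph{discrete differential}
\[
d(G,A)=G*A-q^\ga\,A*\psi G^\ka .
\]
By Lemma~\ref{l:shift},
\begin{equation}\label{exact}
\Phi_\ii\,d(G,A)=\sum_{\wt B=\ga}\bigl(U_B(t)-U_B(t+\ka1_B)\bigr),\qquad
U_B=\Phi_\ii\,G(t_B)A(t_{\bar B})\,\zeta(t_B,t_{\bar B}).
\end{equation}

\begin{thm}\label{t:id}
For $x\in V_\bt$ and $i\in I$, we have
\[
\si_iW(x)-W(X_ix)=\sum_{\ga,k}\frac{\ga_i}{1-\eps^\ga q^\ga}\
d\bigl(p_{\ga,k},W(e_{\ga,k}x)\bigr).
\]
\end{thm}

\begin{proof}
Since $p_{\ga,k}$ is translation invariant, \eqref{key1} gives
\[
d\bigl(p_{\ga,k},W(x')\bigr)=(1-\eps^\ga q^\ga)\,p_{\ga,k}*W(x')
-q^\ga\,W(f_{\ga,k}x').
\]
Put $x'=e_{\ga,k}x$, solve for $p_{\ga,k}*W(x')$, and substitute into
\eqref{key2}.
\end{proof}

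\section{Integral representations for solutions of dynamical equations}
\label{s:int}

\subsection{Mellin--Barnes integrals}
Let $C(L)$ be the positively oriented boundary of the half-strip
$\operatorname{Re}(t/\ka)\ge-L$, $|\operatorname{Im}(t/\ka)|\le L$. Let $\phi$ be
a polynomial in the functions $e^{\tpi\,t_a/\ka}$, $a=1,\dots,m$. For
$A\in\cR_\bt$ and $L$ large, put
\begin{equation}\label{MB}
\cM_{\ii,\phi}(A)=\frac1{(\tpi)^m}\int_{C(mL)}dt_1\dots\int_{C(2L)}dt_{m-1}
\int_{C(L)}dt_m\ \phi\,\Phi_\ii\,A .
\end{equation}
Nested contours of this kind are used in \cite[Section 11.2]{TV3}. When $\ka$
varies, we keep the coefficients of $\phi$ fixed.

\begin{lem}\label{l:MB}
For $0<|q_i|<1$ the integral \eqref{MB} converges and does not depend on large
$L$. It is holomorphic in $\log q_i$ and in $\ka\ne0$, and
\[
\ka q_i\frac{\partial}{\partial q_i}\cM_{\ii,\phi}(A)=\cM_{\ii,\phi}(\si_iA),
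\qquad \cM_{\ii,\phi}\bigl(d(G,A')\bigr)=0
\]
for all $G\in\cR_\ga$ and $A'\in\cR_{\bt-\ga}$.
\end{lem}

\begin{proof}
The integrand, and each function $U_B$ in \eqref{exact}, is holomorphic off the
hyperplanes
\begin{equation}\label{poles}
t_a-t_b\in c+\ka\Z_{\ge0},\qquad a<b\ \text{ or }\ b=0,
\end{equation}
where $c$ runs over a finite set. Let $L>|c/\ka|+2$ for all such $c$. On the
contour, and on its translates by $\theta\ka1_B$ with $0\le\theta\le1$, the
numbers $(t_a-t_b-c)/\ka$ stay at distance at least $1$ from $\R_{\ge0}$.

We have $|\psi_i(x)|\le1+O(|x|^{-1})$ and $g_{ij}(x)^{\pm1}=1+O(|x|^{-1})$. By
\eqref{fe}, away from their poles the factors $\Gamma[\psi_i]$ grow at most
polynomially in half-strips as above, and the factors $\Gamma[g_{ij}^{-1}]$ do so
in full strips. The function $\phi$ is bounded, and $\prod q_{i_a}^{t_a/\ka}$
decays exponentially. This gives convergence, holomorphy (substitute $t=\ka x$ to
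fix the contour), and the formula for the derivative. By Cauchy's theorem we may
increase $L$, or translate the contour by $\ka1_B$. Since $\phi$ is periodic, the
last claim follows from \eqref{exact}.
\end{proof}

\subsection{Solutions of dynamical equations}
Define the $V_\bt^*$-valued function
\[
\Psi_{\ii,\phi}(q):\ x\mapsto\cM_{\ii,\phi}\bigl(W(x)\bigr).
\]

\begin{thm}\label{t:sol}
For all $\zeta$, $\psi$, $\bt$, $\ii$, $\phi$ and every $\ka\ne0$, the function
$\Psi_{\ii,\phi}$ solves the dynamical equations \eqref{DE}.
\end{thm}

\begin{proof}
Apply $\cM_{\ii,\phi}$ to the identity of Theorem~\ref{t:id}, and use
Lemma~\ref{l:MB}.
\end{proof}

\subsection{Leading terms}
The space $V_{\le\bt}=\bigoplus_{\ga\le\bt}V_\ga$ is finite-dimensional. The
construction in Theorem~\ref{t:W} gives $e_{i,r+1}=[e_{i,r},T_i]$. So the
polynomials $P$ with $e_i[P]=0$ on $V_{\le\bt}$ form a nonzero ideal. Let $\chi_i$
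be its generator and $\Sigma_i$ the set of roots of $\chi_i$. Thus $\Sigma_i$ is
the set of poles of the rational function $\sum_re_{i,r}u^{-r-1}$ on $V_{\le\bt}$.

Regard $\rho_\ii[P]$ as an element of $V^*_\bt$ by means of $W$. By
Theorem~\ref{t:W},
\[
\rho_\ii\Bigl[\prod P_a(t_a)\Bigr](x)\,v=e_{i_m}[P_m]\cdots e_{i_1}[P_1]\,x .
\]
So $\rho_\ii[P]$ depends only on the class of $P$ modulo the ideal generated by
the $\chi_{i_a}(t_a)$. It therefore makes sense for any function $P$ holomorphic
near $\Sigma_\ii=\prod_a\Sigma_{i_a}$. Also
$\rho_\ii[\si_iP]=\rho_\ii[P]\circ T_i$.

We call $\ka$ \emph{nonresonant} if the following holds for all $i,j\in I$,
$x\in\Sigma_i$ and $y\in\Sigma_j$:
\begin{enumerate}
\item[(i)] $x-y\notin\ka\Z_{>0}$ if $i=j$;
\item[(ii)] $x-c\notin\ka\Z_{>0}$ for every zero or pole $c$ of $\psi_i$;
\item[(iii)] $x-y-c\notin\ka\Z_{>0}$ for every zero or pole $c$ of $g_{ij}$.
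\end{enumerate}
The resonant values form a bounded discrete subset of $\C^\times$. For
nonresonant $\ka$, the function $\Gamma_\ii$ is holomorphic and nonzero at the
points of $\Sigma_\ii$, and we put
\[
c_{\ii,\phi}=\rho_\ii[\phi\,\Gamma_\ii]\in V_\bt^*,\qquad
q^{T/\ka}=\prod_iq_i^{T_i/\ka}.
\]

\begin{lem}\label{l:asy}
Let $|\ka|$ be sufficiently large. If all $q_i=\tau$ and $\tau\to0^+$, with
$\log\tau$ real, then $\Psi_{\ii,\phi}(q)\,q^{-T/\ka}\to c_{\ii,\phi}$.
\end{lem}

\begin{proof}
For $A\in\cF_\bt$, the constants $c$ in \eqref{poles} belong to a finite set
independent of $\ka$. Let $r$ exceed their absolute values and those of all
points of the $\Sigma_i$. Put $r_a=(m+1-a)r$, and assume $|\ka|>4\sum r_a$. We
claim that
\begin{equation}\label{Jack}
\cM_{\ii,\phi}(A)=\sum_{k\in\Z_{\ge0}^m}\frac1{(\tpi)^m}
\oint_{|t_a-k_a\ka|=r_a}\phi\,\Phi_\ii\,A\,dt .
\end{equation}
Deform the contours one at a time, starting with $t_m$. Suppose that the
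variables $t_b$ with $b>a$ already lie on their circles. The poles in $t_a$ coming
from $t_1,\dots,t_{a-1}$ are outside the half-strip of $t_a$. The other poles lie
in the discs $|t_a-k\ka|<r_a$, $k\ge0$. So the contour of $t_a$ can be replaced by
the boundaries of these discs. The estimates in Lemma~\ref{l:MB} justify the
deformation and give absolute convergence. Formula \eqref{Jack} presents
\eqref{MB} as a Jackson integral.

The function $\phi\,\Gamma_\ii$ is holomorphic on the polydisc $|t_a|\le r_a$.
Approximating it and $\prod q_{i_a}^{t_a/\ka}$ by Taylor polynomials, we see that
the term $k=0$ is $c_{\ii,\phi}\,q^{T/\ka}$. The sum of the other terms is
$O(\tau^{3/4})$. Finally, $q^{-T/\ka}=O(\tau^{-1/4})$ for large $|\ka|$.
\end{proof}

\begin{lem}\label{l:det}
Let $\ka$ be nonresonant. Take pairs $(\ii_j,\phi_j)$ and a basis $x_l$ of
$V_\bt$, where $j,l=1,\dots,\dim V_\bt$. Then
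\[
\det\bigl(\Psi_{\ii_j,\phi_j}(x_l)\bigr)=\det\bigl(c_{\ii_j,\phi_j}(x_l)\bigr)\,
\prod_iq_i^{\tr T_i/\ka}\prod_{0\ne\ga\le\bt}\omega_\ga^{\,\tr C_\ga/\ka}.
\]
Here the traces are taken on $V_\bt$, and $\omega_\ga=(1-q^\ga)^{-1}$ if
$\eps^\ga=1$, while $\omega_\ga=\exp(q^\ga)$ if $\eps^\ga=0$.
\end{lem}

\begin{proof}
By Theorem~\ref{t:sol} and Liouville's formula, the left-hand side is the product
of the last two factors and a constant. For large $|\ka|$ this constant is given
by Lemma~\ref{l:asy}. Both sides are holomorphic in $\ka$ on the connected set of
nonresonant values.
\end{proof}

\subsection{Completeness}

\begin{thm}\label{t:all}
For every $\ka\ne0$ the system \eqref{DE} is integrable. If $\ka$ is nonresonant,
the functions $\Psi_{\ii,\phi}$ span its space of solutions. If $\ka$ is
resonant, every solution is a finite linear combination, with constant
coefficients, of the derivatives $\partial_\ka^{\,s}\Psi_{\ii,\phi}$, $s\ge0$.
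\end{thm}

\begin{proof}
Let $\ka$ be nonresonant. By (i), the local coordinate $e^{\tpi\,t/\ka}$
separates the points of each $\Sigma_i$. So the functions $\phi$ realize all
classes in $\C[t_1,\dots,t_m]/(\chi_{i_a}(t_a))$. By (ii) and (iii), $\Gamma_\ii$
is a unit in this algebra. Hence the $c_{\ii,\phi}$ run through all functionals
$\rho_\ii[P]$, and these span $V_\bt^*$ by Lemma~\ref{l:res}. By
Lemma~\ref{l:det}, some of the integrals, say $\Psi_1,\dots,\Psi_N$, form a
fundamental system of solutions. The integrability conditions are polynomial in
$\ka$, so they hold for all $\ka$.

Now let $\ka_0$ be resonant, and let $\Psi$ be a solution for $\ka=\ka_0$. Fix a
base point $q^0$. Let $\Psi^{(\ka)}$ be the solution with step $\ka$ that takes
the value $\Psi(q^0)$ at $q^0$. It is holomorphic in $\ka$. The determinant of
$\Psi_1,\dots,\Psi_N$ at $q^0$ is holomorphic in $\ka$ and not identically zero.
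So $\Psi^{(\ka)}=\sum a_j(\ka)\Psi_j$, where the $a_j$ are meromorphic at $\ka_0$.
Take the constant term of the Laurent expansion at $\ka_0$.
\end{proof}

\begin{example}
Take one color, $m=1$, and $\psi=1+\lambda/t$ with $\lambda\ne0$. Then
$X_1=\lambda q/(1-q)$, and summing the residues gives
\[
\Psi_{\ii,\phi}(f_{1,0}v)=\frac{\lambda\,\phi(0)}{\Gamma(1-\lambda/\ka)}\,
(1-q)^{-\lambda/\ka}.
\]
If $\lambda\in\ka\Z_{>0}$, all the integrals vanish, and the solution is given by
the first derivative in $\ka$.
\end{example}

\subsection{Gamma theorem}
In the next statement, $\Gamma_\ii$ and $q^{T/\ka}$ take the places of the Gamma
class and of the exponentials of the first Chern classes in
\cite[Appendix B]{TV3}.

\begin{thm}\label{t:gamma}
Let $\ka$ be nonresonant, and suppose that no two eigenvalues of $\sum_iT_i$ on
$V_\bt$ differ by an element of $\ka\Z_{>0}$. Then
\[
\Psi_{\ii,\phi}(q)=\rho_\ii[\phi\,\Gamma_\ii]\ q^{T/\ka}\,H(q),
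\]
where $H$ is an $\operatorname{End}V_\bt$-valued function, independent of $\ii$
and $\phi$, holomorphic for $|q_i|<1$, with $H(0)=1$.
\end{thm}

\begin{proof}
The system \eqref{DE} is integrable, has logarithmic poles along $q_i=0$, and
$X_i(0)=T_i$. Under the assumption on the eigenvalues, the Frobenius method gives
a unique fundamental solution of the form $q^{T/\ka}H(q)$, and it is holomorphic
in $\ka$. Thus $\Psi_{\ii,\phi}=c\,q^{T/\ka}H(q)$ for a constant covector $c$. By
Lemma~\ref{l:asy} we have $c=c_{\ii,\phi}$ for large $|\ka|$. The general case
follows by analytic continuation in $\ka$.
\end{proof}

\section{Discrete cohomology and Pieri rules}\label{s:GM}

\subsection{Gauss--Manin connection}
In this section $\ka$ is a variable. Let $\cO$ be the ring generated over $\C$ by
$\ka$, the $q_i$, and the elements $(1-\eps^\ga q^\ga)^{-1}$ for $0\ne\ga\le\bt$.
The \emph{discrete cohomology} $\cH_\bt$ is the quotient of $\cO\otimes\cA_\bt$
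by the $\cO$-span of the differentials $d(G,A)$, where $G\in S_\ga$,
$A\in\cA_{\bt-\ga}$ and $0\ne\ga\le\bt$. Differentiation under the integral sign
corresponds to the operators
\[
\nabla_i=\ka q_i\frac{\partial}{\partial q_i}+\si_i .
\]
We have $\nabla_i\,d(G,A)=d(\si_iG,A)+d(G,\si_iA)$, so they act on $\cH_\bt$.
They define the \emph{Gauss--Manin connection}.

\begin{thm}\label{t:GM}
The map $W$ induces an isomorphism of $\cO$-modules
$\cO\otimes V_\bt\to\cH_\bt$. It identifies
$\ka q_i\,\partial/\partial q_i+X_i$ with $\nabla_i$.
\end{thm}

The theorem can be specialized to any complex $\ka$. For $\ka\ne0$, resonant or
not, it says that the solutions of \eqref{DE} are exactly the functions
$\cM\circ W$, where $\cM$ is a formal integral on $\cA_\bt$. Following
\cite[Section 8.1]{TV3}, this means a linear map from $\cA_\bt$ to functions of
$q$ that has the two properties in Lemma~\ref{l:MB}, with $G\in S$ and
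$A'\in\cA$. For $\ka=0$ we obtain the following Pieri rules, cf.\
\cite[Theorem 10.2]{TV3}.

\begin{cor}
The classes of the weight functions of a basis of $V_\bt$ form a basis of
$\cH_\bt/\ka\cH_\bt$ over $\cO/\ka\cO$, and $\si_i\,[W(x)]=[W(X_ix)]$.
\end{cor}

\subsection{Proof of Theorem \ref{t:GM}}

\begin{lem}\label{l:deg}
Every $A\in\cA_\bt$ is a linear combination of products $G*F$ with $G\in S_\ga$,
$F\in\cF_{\bt-\ga}$ and $\deg G+\deg F\le\deg A$.
\end{lem}

\begin{proof}
Iterating the equality $\cA=\cF+S_+*\cA$, we get $\cA=S*\cF$. Denote the leading
homogeneous component of a function $G$ by $G^\circ$. Choose bases $\{G\}$ of the
spaces $S_\ga$ and $\{F\}$ of the spaces $\cF_\ga$ whose leading components are
linearly independent. This is possible because the degrees in each of these
spaces are bounded below. The component of $G*F$ of degree $\deg G+\deg F$ is
$\sum_BG^\circ(t_B)F^\circ(t_{\bar B})$. It suffices to show that these sums are
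linearly independent.

A nontrivial relation has the form $\sum_BU_B=0$, where $U_B$ is a combination of
the products $G^\circ(t_B)F^\circ(t_{\bar B})$, and not all $U_B$ vanish. Choose
$B$ of the smallest size with $U_B\ne0$. Apply an iterated residue \eqref{rho}
with $\zeta=1$ in the variables $t_{\bar B}$, keeping the variables $t_B$ much
larger.

If $B'\ne B$ and $U_{B'}\ne0$, then $B'$ meets $\bar B$. The poles of
$G^\circ(t_{B'})$ lie on the diagonals $t_a=t_b$, with $a,b\in B'$. So the
variable of $B'$ with the smallest modulus, which belongs to $\bar B$, occurs in
the expansion of $U_{B'}$ only in nonnegative powers. Hence the residue of
$U_{B'}$ is zero. It follows that all such residues of $U_B$ vanish. But $U_B$,
as a function of $t_{\bar B}$, lies in $\cD_{\bar B}$. This contradicts
Lemma~\ref{l:res}.
\end{proof}

We show that every $A\in\cA_\bt$ is congruent to an element of
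$\cO\otimes\cF_\bt$. Use induction on $\deg A$, which is bounded below on
$\cA_\bt\setminus\{0\}$. By Lemma~\ref{l:deg}, it suffices to consider a product
$G*F$ with $G\in S_\ga$, $\ga\ne0$, and $\deg G+\deg F\le\deg A$. We have
\[
(1-\eps^\ga q^\ga)\,G*F=d(G,F)+q^\ga\bigl(F*\psi G^\ka-\eps^\ga\,G*F\bigr).
\]
The last bracket is a polynomial in $\ka$ with coefficients in $\cA_\bt$. Its
terms of degree $\deg G+\deg F$ in $t$ cancel, so the induction hypothesis applies
to it. This proves surjectivity.

Suppose that an element of $\cO\otimes V_\bt$ maps to zero. By Lemma~\ref{l:MB},
it is killed by all $\Psi_{\ii,\phi}(q)$. For nonresonant $\ka$ these covectors
span $V_\bt^*$ at each point $q$ of the domain, so the element is zero. The claim
about the connections is Theorem~\ref{t:id}. \qed

\section{Tensor products and qKZ equations}\label{s:qkz}

\subsection{Weight functions of a tensor product}
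Let $V^k=V(\psi^k)$, $k=1,\dots,n$, where all $\psi_i^k(\infty)=1$, and let $W^k$
be the map of Theorem~\ref{t:W} for $V^k$. Put
$\mathbf V=V^1\otimes\dots\otimes V^n$. For $z\in\C^n$ put
$\psi^{(k)}(t)=\psi^k(t-z_k)$ and $\psi=\prod_k\psi^{(k)}$. Define
\[
W_z(x_1\otimes\dots\otimes x_n)=F_1*\psi^{(1)}F_2*\psi^{(1)}\psi^{(2)}F_3*\dots*
\psi^{(1)}\cdots\psi^{(n-1)}F_n ,
\]
where $F_k$ is $W^k(x_k)$ with all variables shifted by $-z_k$. This function
lies in $\cD$.

Let $e_{\ga,j}$ and $f_{\ga,j}$ act on $\mathbf V$ as sums over the factors. Let
$D^{(k)}_i$ be the $i$-th coordinate of the degree of the $k$-th factor, and put
\begin{equation}\label{cop}
T_i=\sum_k\bigl(T_i^{(k)}+z_kD_i^{(k)}\bigr)+\sum_{k<l}\ \sum_{\ga,j}
\ga_i\,f^{(k)}_{\ga,j}\,e^{(l)}_{\ga,j}.
\end{equation}
Then \eqref{X} and \eqref{DE} define the dynamical equations on $\mathbf V_\bt$.
For simple $\g$, formula \eqref{cop} is the standard coproduct, by
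Theorem~\ref{t:cas}; see \cite{GTW}.

\begin{lem}\label{l:tens}
For all $z$, the map $W_z$ satisfies \eqref{key1}--\eqref{key3}. For $z$ outside
a proper algebraic subset, it maps $\mathbf V_\ga$ isomorphically onto $\cF_\ga$
for all $\ga\le\bt$.
\end{lem}

\begin{proof}
By induction it suffices to treat two factors. Write $\psi'=\psi^{(1)}$,
$\psi''=\psi^{(2)}$, and let $p\in\n$. Formula \eqref{key1} is the identity
\begin{multline*}
(F_1*\psi'F_2)*\psi p-p*(F_1*\psi'F_2)\\
=(F_1*\psi'p-p*F_1)*\psi'F_2+F_1*\psi'(F_2*\psi''p-p*F_2).
\end{multline*}
In a term of $F_1*\psi'F_2$, the operator $\Delta_B$ gives zero unless $B$ lies
among the variables of one factor, and then it acts on that factor. This is
\eqref{key3}. For \eqref{key2}, apply the derivation $\si_i$ and use \eqref{key2}
for each factor. The second factor produces terms $F_1*\psi'p*\psi'F_2'$. We
rewrite them as $p*F_1*\psi'F'_2+(F_1*\psi'p-p*F_1)*\psi'F_2'$, which gives the
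last sum in \eqref{cop}.

By \eqref{key1}--\eqref{key3}, the map $W_z$ intertwines $f_{i,0}$ and $T_i$ with
the operators \eqref{ops}, which generate $\cF$ from $1$. So for the second claim
we need two properties: $W_z$ is injective on $\mathbf V_{\le\bt}$, and the
$f_{i,0}$, $T_i$ generate $\mathbf V_{\le\bt}$ from the highest vector. Both
conditions are Zariski open in $z$. By induction it suffices to check them for
two factors, with $z_2=0$ and $z_1=s$ large.

As $s\to\infty$, the function $W_z(x_1\otimes x_2)(t+s1_B)$ tends to
$W^1(x_1)(t_B)\,W^2(x_2)(t_{\bar B})$ if $x_1$ has degree $\wt B$, and to zero
otherwise. This gives injectivity.

Next, write $T=\sum_iT_i=sD+T'+N$, where $D=\sum_iD_i^{(1)}$ and
$T'=\sum_i(T_i^{(1)}+T_i^{(2)})$. The operator $N$ does not depend on $s$ and
strictly increases $D$. Let $\Pi_d(s)$ be the spectral projector of $T$ for the
eigenvalues near $ds$. It is a polynomial in $T$. Expanding the resolvent in $N$,
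we see that $\Pi_d(s)$ tends to the eigenprojector $\Pi_d$ of $D$, and that
$(T-ds)\Pi_d(s)\to T'\Pi_d$. The operators $\Pi_d$, $T'$ and $f_{i,0}$ generate
all $f_{i,r}\otimes1$ and $1\otimes f_{i,r}$. So the highest vector is cyclic for
the limiting operators, and hence for large $s$.
\end{proof}

\subsection{Difference qKZ equations}
Let $W^{kl}_z$ and $W^{lk}_z$ be the weight functions of $V^k\otimes V^l$ formed
in the two orders of the factors. By Lemma~\ref{l:tens}, the equality
$W^{kl}_z=W^{lk}_z\circ R_{kl}(z_k-z_l)$ defines a rational function $R_{kl}$
with values in the degree preserving operators on $V^k\otimes V^l$. For simple
$\g$ it intertwines the two coproducts and fixes the highest vector, so it is the
usual normalized $R$-matrix. Let $z-\ka1_k$ be $z$ with $z_k$ replaced by
$z_k-\ka$. The qKZ equations for a $\mathbf V_\bt^*$-valued function are
\begin{multline}\label{qkz}
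\Psi(z)=\Psi(z-\ka1_k)\,R_{k+1,k}(z_{k+1}-z_k+\ka)\cdots R_{n,k}(z_n-z_k+\ka)\\
\times q^{D^{(k)}}\,R_{1,k}(z_1-z_k)\cdots R_{k-1,k}(z_{k-1}-z_k),
\qquad k=1,\dots,n.
\end{multline}

\begin{thm}\label{t:qkz}
The functions $\Psi_{\ii,\phi}(z;q)=\cM_{\ii,\phi}\circ W_z$ are entire in $z$.
They solve the dynamical equations on $\mathbf V_\bt$ and the qKZ equations
\eqref{qkz}. If $W_z$ maps $\mathbf V_\bt$ isomorphically onto $\cF_\bt$ and
$\ka$ is nonresonant for $V(\psi)$, they span the solutions of the dynamical
equations. For arbitrary $z$ and $\ka\ne0$, every solution of the dynamical
equations is a finite linear combination of their partial derivatives in $z$ and
$\ka$.
\end{thm}

\begin{proof}
The contour can be chosen locally constant in $z$, so the integrals are entire.
The proof of Theorem~\ref{t:sol} uses only \eqref{key1} and \eqref{key2}, so it
applies to $W_z$. The spanning statement is Theorem~\ref{t:all}. For the last
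statement, repeat the second half of the proof of that theorem along a complex
line joining $(z,\ka)$ to a point where the integrals span.

To prove \eqref{qkz}, move the $k$-th factor to the first place. This contributes
$R_{1,k}\cdots R_{k-1,k}$. The weight function now has the form
$F_k*\psi^{(k)}A$, where $A$ is the weight function of the other factors. Put
$\tilde\psi=\psi/\psi^{(k)}$, and let $\ga$ be the degree of the $k$-th factor.
By Lemma~\ref{l:MB},
\[
\cM_{\ii,\phi}(F_k*\psi^{(k)}A)
=q^\ga\,\cM_{\ii,\phi}\bigl(\psi^{(k)}(A*\tilde\psi F_k^\ka)\bigr).
\]
By \eqref{fe}, the product $\psi^{(k)}\Phi_\ii$ is the master function at
$z-\ka1_k$. Also $A*\tilde\psi F_k^\ka$ is the weight function at $z-\ka1_k$ with
the $k$-th factor in the last place. Moving this factor back to the $k$-th place
contributes $R_{k+1,k}\cdots R_{n,k}$.
\end{proof}

\begin{example}
Let $\g=\mathfrak{sl}_N$, $\psi^k_1=1+\hbar/t$, and $\psi^k_i=1$ for $i>1$, so
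that $\mathbf V=(\C^N)^{\otimes n}$. After transposition and a scalar gauge
transformation, \eqref{DE} becomes the system of \cite{TV3}, with $h=\hbar$ and
with our $q_i$ equal to their $q_{i+1}/q_i$; cf.\ \cite[Section 5]{TL}. For
$N=2$, the weight function of the vector with lowered factors $k_1<\dots<k_m$ is
the familiar one,
\[
\Sym\ \prod_{a=1}^m\Bigl(\frac{\hbar}{t_a-z_{k_a}}\prod_{l<k_a}
\frac{t_a-z_l+\hbar}{t_a-z_l}\Bigr)\prod_{a<b}\frac{t_a-t_b+\hbar}{t_a-t_b},
\]
where $\Sym$ is the sum over all permutations of $t_1,\dots,t_m$.

The module $\mathbf V$ is simple if $z_k-z_l\ne\hbar$ for all $k,l$, and then
$W_z$ is an isomorphism. The set $\Sigma_i$ is contained in
$\{z_k+(i-1)\hbar/2\}$, see \cite{GW}. So in this case the integrals span as soon
as none of the numbers $z_k-z_l$ and $z_k-z_l\pm\hbar$, with $k=l$ allowed, lies
in $\ka\Z\setminus\{0\}$. Theorem~\ref{t:qkz} also gives all solutions at the
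remaining values of $z$ and $\ka$, including the hyperplanes excluded in
\cite[Theorems 8.4, 8.5]{TV3}.
\end{example}

\end{document}
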